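# A short proof of the large deviation principle for the intersection of two random walk ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asselah and Schapira found the exact logarithmic tail of the number of sites visited by both of two independent infinite random walks in dimension $d\ge5$. We give a short proof of their theorem, and of their result that most of a large intersection lies in one box. We start from the same finite-time theorem as they do, and otherwise use only textbook estimates. Their multiscale analysis, and the folding and covering theorems behind it, are replaced by one weighted Cauchy–Schwarz inequality.

## 1. Introduction

Let $S,\tilde S$ be independent simple random walks on $\mathbb Z^d$, $d\ge5$. Under $\mathbb P_z$ both start at $z$, and $\mathbb P=\mathbb P_0$. Put
$$R_t=\{S_i:0\le i\le t\},\qquad R=\{S_i:i\ge0\},\qquad X=R\cap\tilde R,\qquad \alpha=1-\tfrac2d .$$
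We use the sup norm $\|\cdot\|$ and the balls $B(x,\rho)=\{y\in\mathbb Z^d:\|y-x\|\le\rho\}$, $x\in\mathbb Z^d$.

### Known results

Erdős and Taylor [7] showed that $X$ is finite. Khanin, Mazel, Shlosman and Sinai [9] proved that $\mathbb P(|X|>t)=\exp(-t^{\alpha+o(1)})$.

For Wiener sausages run up to time $bt$, van den Berg, Bolthausen and den Hollander [5] found a variational formula for the exact rate. They showed that for $d\ge5$ it equals a positive constant for all large $b$. Phetpradap [11] carried their large deviation theorem over to random walks. We use these results in the following form.

**Theorem A** ([5, 11]). *There are $b_*,I\in(0,\infty)$ such that for every $b>b_*$ the limit*
$$\mathcal I(b)=\lim_{t\to\infty}-t^{-\alpha}\log\mathbb P\big(|R_{bt}\cap\tilde R_{bt}|>t\big)$$
*exists and equals $I$.*

It was conjectured in [5] that the same rate holds for infinite time. Starting from Theorem A, Asselah and Schapira proved this for random walks, along with a localization statement [1, Theorems 1.1 and 1.2].

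**Theorem 1.** *The limit $\mathcal I_\infty=\lim_{t\to\infty}-t^{-\alpha}\log\mathbb P(|X|>t)$ exists and equals $I$. In particular it is positive, and $\mathcal I_\infty=\mathcal I(b)$ for all $b>b_*$.*

**Theorem 2.** *For every $\varepsilon\in(0,1)$ there are $L,\kappa>0$ such that, for all large $t$,*
$$\mathbb P\Big(\exists x:\ |X\cap B(x,Lt^{1/d})|>(1-\varepsilon)t\ \Big|\ |X|>t\Big)\ge1-e^{-\kappa t^\alpha}.$$

To my knowledge, the proof in [1] is the only previous one. Its main task is to confine most of $X$ to boundedly many boxes. For this it truncates time at $\exp(\beta t^\alpha)$ and decomposes one range by occupation density over many scales. It then applies a folding theorem and a covering theorem from [2, 3].

### What is new

We give a new proof of Theorems 1 and 2.

- The confinement comes from an elementary first-moment bound, Lemma 3. It needs no time truncation, no multiscale decomposition, and nothing from [2, 3].
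- We then follow [1] in comparing excursions with independent ones started from harmonic measure. Here this takes the form of one non-asymptotic product inequality, Lemma 5, with no cutoff on the number of excursions. The one-line inequality (9) replaces the quantitative concavity lemma and the iterative pruning of boxes in [1].
- As a by-product, Section 5 removes a logarithmic loss from the bounds of [4] for several walks in dimensions 3 and 4.

Some ingredients have precedents. Summing over the orders in which points are visited, and applying Hölder's inequality, is the moment method of [9, 6]. Random subsets of small Green energy are used in [3]. Taking high moments only in the absence of a dense structure is in the spirit of [8]. The new step is to count only subsets of small energy, using the weight $G+a$ in (2) below.

### Textbook estimates

Constants $c,C,c_1,C_1$ are positive and depend only on $d$. The unnumbered ones may change from line to line. Let $G(z)=\sum_{i\ge0}\mathbb P(S_i=z)$. We use three standard facts [10].

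**(F1)** We have $c(1+\|z\|)^{2-d}\le G(z)\le C(1+\|z\|)^{2-d}$, so $\sum_{\|z\|\le v}G(z)\le Cv^2$ for $v\ge1$. Also $\mathbb P_x(y\in R)=G(y-x)/G(0)\le G(y-x)$.

**(F2)** Let $\rho\ge1$, let $H$ be the entrance time of $B(0,\rho)$, and let $\mu$ be the harmonic measure of this ball, a probability measure. For $\|z\|\ge C_1\rho$ and all $y$,
$$c_1(\rho/\|z\|)^{d-2}\mu(y)\le\mathbb P_z(H<\infty,\ S_H=y)\le C_1(\rho/\|z\|)^{d-2}\mu(y).$$
See [10, Section 6.5].

**(F3)** A walk stays in a given ball of radius $v\ge1$ up to time $T$ with probability at most $Ce^{-cT/v^2}$.

## 2. Boundedly many balls suffice

Call a finite nonempty set $D\subset\mathbb Z^d$ *$a$-spread* if $\sum_{y\in D}G(y-x)\le a|D|$ for all $x\in\mathbb Z^d$.

**Lemma 3.** *For integers $1\le k\le n$ and $0<a\le1$,*
$$\mathbb P(X\text{ contains an $a$-spread set of size }n)\le2\left(\frac{Ck^2}{n}\,a^{\frac{d-4}{d-2}}\right)^k .$$

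*Proof.* Define the energy of a $k$-element set $A$ by
$$U(A)=\sum_{x\in A}\Big(G(x)+\sum_{y\in A\setminus\{x\}}G(x-y)\Big),$$
and call $A$ *light* if $U(A)\le4k^2a$.

Let $D$ be $a$-spread of size $n$. A uniform $k$-element subset of $D$ contains a given point of $D$ with probability $k/n$, and two given points with probability at most $(k/n)^2$. Its mean energy is therefore at most $ka+k^2a\le2k^2a$. So $D$ has at least $\frac12\binom nk\ge\frac12(n/k)^k$ light subsets. Markov's inequality, applied to the number of light subsets of $X$, bounds the probability in the lemma by
$$2\,(k/n)^k\sum_{A\text{ light}}\mathbb P(A\subset R)^2. \tag{1}$$

For $\phi:\mathbb Z^d\to[0,\infty)$ put
$$W_\phi(A)=\sum_{(x_1,\dots,x_k)}\ \prod_{i=1}^k\phi(x_i-x_{i-1}),$$
where the sum runs over the orderings of $A$, and $x_0=0$. Ordering the points by their first visits and using the strong Markov property gives $\mathbb P(A\subset R)\le W_G(A)$. Set $h=G+a$. By Cauchy–Schwarz,
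$$\mathbb P(A\subset R)^2\le W_h(A)\,W_{G^2/h}(A). \tag{2}$$
We bound the first factor uniformly and sum the second.

An ordering is determined by giving each $x\in A$ its predecessor, which is either the start or another point of $A$. Hence, for light $A$, the AM–GM inequality gives
$$W_h(A)\le\prod_{x\in A}\Big(h(x)+\sum_{y\in A\setminus\{x\}}h(x-y)\Big)\le\Big(\frac{U(A)+k^2a}{k}\Big)^k\le(5ka)^k .$$

For the second factor, summing over the increments gives
$$\sum_{|A|=k}W_{G^2/h}(A)\le\Big(\sum_z\frac{G(z)^2}{h(z)}\Big)^k.$$
Let $v=a^{-1/(d-2)}$. By (F1) and $d\ge5$,
$$\sum_z\frac{G(z)^2}{h(z)}\le\sum_{\|z\|\le v}G(z)+\frac1a\sum_{\|z\|>v}G(z)^2\le Cv^2+\frac Ca\,v^{4-d}\le Ca^{-\frac2{d-2}}. \tag{3}$$
Inserting these bounds in (1) proves the lemma. ∎

**Lemma 4.** *Let $\theta\in(0,1)$ and $K>0$. There is an integer $N$ such that, for all large integers $t$, the following holds with probability at least $1-2e^{-Kt^\alpha}$. Every $Y\subset X$ with $|Y|=t$ has at least $\theta t$ points in some union of fewer than $N$ balls of radius $(Nt)^{1/d}$.*

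*Proof.* Put $v=(t/N)^{1/d}$ and $V=(Nt)^{1/d}$. As long as some ball of radius $V$ contains more than $t/N$ of the remaining points of $Y$, remove those points. This takes fewer than $N$ steps.

Suppose that fewer than $\theta t$ points were removed. Then $X$ contains a set $D$ of size $n=\lceil(1-\theta)t\rceil$ with at most $t/N$ points in each ball of radius $V$. For any $x$, splitting the sum at distances $v$ and $V$ from $x$ gives
$$\sum_{y\in D}G(y-x)\le Cv^2+C\frac tN\,v^{2-d}+Ct\,V^{2-d}\le C(t/N)^{2/d}.$$
So $D$ is $a$-spread with $a=C(1-\theta)^{-1}N^{-2/d}t^{-\alpha}$.

For large $t$ we may apply Lemma 3 with $k=\lceil t^\alpha\rceil$. The powers of $t$ cancel, because $2\alpha-1=\alpha\frac{d-4}{d-2}$. Thus
$$\frac{Ck^2}{n}\,a^{\frac{d-4}{d-2}}\le C(1-\theta)^{-2}N^{-\frac{2(d-4)}{d(d-2)}}.$$
Choose $N$ so that the right side is at most $e^{-K}$. ∎

## 3. Distant balls decouple

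Given integers $M\ge2$ and $\rho\ge1$, put $\ell=M\rho$ and $w=(\ell,0,\dots,0)$. Let $\tau,\tilde\tau$ be the first times at which the two walks have norm $M\ell$, and set
$$f_\rho(s)=\mathbb P_w\big(|R_\tau\cap\tilde R_{\tilde\tau}|\ge s\big).$$
For positive integers $s_1,\dots,s_n$, let $E_\rho(s_1,\dots,s_n)$ be the event that there exist points $x_1=0,x_2,\dots,x_n$, at mutual distances at least $2\ell$, with $|X\cap B(x_j,\rho)|\ge s_j$ for all $j$.

**Lemma 5.** *Given $N\ge1$ and $\theta\in(0,1)$, there is $M$ such that for all $\rho\ge1$, $n\le N$ and $s_1,\dots,s_n\ge1$,*
$$\mathbb P\big(E_\rho(s_1,\dots,s_n)\big)\le(C\ell)^{d(n+1)}\prod_{j=1}^nf_\rho(s_j)^\theta .$$

*Proof.* Write $E$ for the event, $q=M^{2-d}$ and $c_2=c_1/2$. Choose $M\ge\max(2,C_1)$ so large that
$$C_1q\le c_2\qquad\text{and}\qquad\gamma:=C_1q\,(c_2q)^{-\theta}\le\frac1{2N}.$$
The event $E$ is increasing in both ranges, and a walk from $w$ hits $0$ with probability at least $c\ell^{2-d}$. Hence
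$$\mathbb P(E)\le C\ell^{2d-4}\,\mathbb P_w(E). \tag{4}$$

An *excursion around $x$* starts when the walk enters $B(x,\rho)$ and ends when it is next at distance $\ell$ from $x$. Its *shape* is this path translated by $-x$. Let $\nu$ be the law of a walk started from the measure $\mu$ of (F2) and stopped on reaching norm $\ell$. Take $m+\tilde m$ independent paths of law $\nu$. Let $\pi_{m,\tilde m}(s)$ be the probability that the union of the first $m$ and the union of the other $\tilde m$ share at least $s$ sites.

*Step 1: one ball.* Let $\|z\|=\ell$. In (F2), subtract the paths that reach norm $M\ell=M^2\rho$ before time $H$. This gives
$$\mathbb P_z(H<\tau,\ S_H=y)\ge c_1q\,\mu(y)-C_1q^2\mu(y)\ge c_2q\,\mu(y).$$
By the strong Markov property, with $\mathbb P_w$-probability at least $(c_2q)^m\prod_i\nu(\omega_i)$, the first $m$ excursions around $0$ have prescribed shapes $\omega_1,\dots,\omega_m$ and all occur before $\tau$. Applying this to both walks gives $f_\rho(s)\ge(c_2q)^{m+\tilde m}\pi_{m,\tilde m}(s)$. Since $\pi_{m,\tilde m}(s)\le1$,
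$$\pi_{m,\tilde m}(s)\le\pi_{m,\tilde m}(s)^\theta\le(c_2q)^{-\theta(m+\tilde m)}f_\rho(s)^\theta. \tag{5}$$

*Step 2: fixed centres.* Fix $\mathbf x=(x_1,\dots,x_n)$, with $x_1=0$ and mutual distances at least $2\ell$. An excursion around one centre does not meet the balls of radius $\rho$ around the others. By transience, $S$ makes finitely many excursions, say around $x_{j_1},\dots,x_{j_m}$ in this order. Call $J=(j_1,\dots,j_m)$ its *itinerary*. Put $|J|=m$, $j_0=1$, and
$$g(x)=\Big(\frac{2\ell}{\max(2\ell,\|x\|)}\Big)^{d-2}\le1,\qquad g_J(\mathbf x)=\prod_{i=1}^mg(x_{j_i}-x_{j_{i-1}}).$$

If $\|z-x_i\|=\ell$, then $\|z-x_j\|\ge\frac12\max(2\ell,\|x_j-x_i\|)$ for every $j$. So by (F2), for a walk at $z$, the next excursion is around $x_j$ and has shape $\omega$ with probability at most
$$C_1q\,g(x_j-x_i)\,\nu(\omega).$$
This applies at the starting point $w$ and at the end of every excursion.

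The set $X\cap B(x_j,\rho)$ is determined by the excursions of the two walks around $x_j$. Multiply the bounds above and sum over shapes. The $\mathbb P_w$-probability that the itineraries are $J,\tilde J$ and that $|X\cap B(x_j,\rho)|\ge s_j$ for all $j$ is then at most
$$(C_1q)^{|J|+|\tilde J|}g_J(\mathbf x)g_{\tilde J}(\mathbf x)\prod_j\pi_{m_j,\tilde m_j}(s_j)\ \le\ \gamma^{|J|+|\tilde J|}g_J(\mathbf x)g_{\tilde J}(\mathbf x)\prod_jf_\rho(s_j)^\theta. \tag{6}$$
Here $m_j,\tilde m_j$ count the occurrences of $j$ in $J,\tilde J$, and we used (5).

*Step 3: summation.* Since all $s_j\ge1$, only itineraries containing every label contribute. In $g_J$, keep just the $n-1$ factors at which a label other than $1$ first appears. Summing over $x_2,\dots,x_n\in\mathbb Z^d$ in reverse order of first appearance gives
$$\sum_{\mathbf x}g_J(\mathbf x)^2\le\Big(\sum_zg(z)^2\Big)^{n-1}\le(C\ell^d)^{n-1},$$
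because $d\ge5$. By Cauchy–Schwarz, $\sum_{\mathbf x}g_J(\mathbf x)g_{\tilde J}(\mathbf x)$ obeys the same bound. Also $\sum_J\gamma^{|J|}\le\sum_{m\ge1}(N\gamma)^m\le1$. Summing (6) over $\mathbf x$, $J$ and $\tilde J$ therefore gives
$$\mathbb P_w(E)\le(C\ell^d)^{n-1}\prod_jf_\rho(s_j)^\theta.$$
Together with (4), this proves the lemma. ∎

## 4. Proof of Theorems 1 and 2

Fix $u\in(0,1]$ and $\theta\in(0,1)$. Take $N$ from Lemma 4 with $K=u^{-2/d}I$, then $M$ from Lemma 5, and put $L_0=2N(3M)^N$.

For an integer $t$, let $F_t$ be the event that $X$ contains a set $Y\ni0$ of size $t$ having at most $ut$ points in each ball of radius $L_0t^{1/d}$. Both theorems will follow from
$$\mathbb P(F_t)\le\exp\big(-\theta^2u^{-2/d}I\,t^\alpha+o(t^\alpha)\big). \tag{7}$$

*The cost of one ball.* We first show that, uniformly in $\rho\le L_0t^{1/d}$ and $1\le s\le t$,
$$f_\rho(s)\le\exp\big(-Is^\alpha+o(t^\alpha)\big). \tag{8}$$
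By (F3), there is $b>b_*$ with $\mathbb P_w(\tau>bt)\le Ce^{-It^\alpha}$ for all such $\rho$. Fix $\delta\in(0,1)$ and put $b'=2b/\delta$. If $\delta t\le s\le t$ and $t$ is large, then $bt\le b'(s-1)$. Translation invariance and Theorem A then give
$$f_\rho(s)\le\mathbb P\big(|R_{b'(s-1)}\cap\tilde R_{b'(s-1)}|>s-1\big)+2Ce^{-It^\alpha}\le e^{-Is^\alpha+o(t^\alpha)}.$$
If $s<\delta t$, then $f_\rho(s)\le1\le\exp(-Is^\alpha+I\delta^\alpha t^\alpha)$. As $\delta$ is arbitrary, (8) follows.

*Separating the balls.* Suppose that $F_t$ occurs, with a set $Y$, and that the conclusion of Lemma 4 holds. Add a ball centred at the origin, and discard any ball that misses $Y$. We then have at most $N$ balls of radius $\rho=\lceil(Nt)^{1/d}\rceil$, each meeting $Y$, which together cover at least $\theta t$ points of $Y$.

While two centres are at distance less than $2M\rho$, delete one of them, keeping the origin, and replace $\rho$ by $3M\rho$. The union of the balls only grows. We end with $n\le N$ centres $x_1=0,x_2,\dots,x_n$, at mutual distances at least $2M\rho$. The final radius $\rho$ takes one of at most $N$ deterministic values, all at most $L_0t^{1/d}$.

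Put $s_j=|Y\cap B(x_j,\rho)|$. Then $E_\rho(s_1,\dots,s_n)$ occurs, $1\le s_j\le ut$, and $\sum_js_j\ge\theta t$. Consequently
$$\sum_js_j^\alpha\ge(ut)^{-2/d}\sum_js_j\ge\theta u^{-2/d}t^\alpha. \tag{9}$$

By Lemma 5, (8) and (9), each such event $E_\rho(s_1,\dots,s_n)$ has probability at most $\exp(-\theta^2u^{-2/d}It^\alpha+o(t^\alpha))$, uniformly. There are at most $N^2t^N$ choices of $(\rho,n,s_1,\dots,s_n)$. Adding the exceptional probability $2e^{-Kt^\alpha}$ from Lemma 4 proves (7).

*Proof of Theorem 1.* Take $u=1$. Since $0\in X$, the event $\{|X|>t\}$ implies $F_{\lceil t\rceil}$. Letting $\theta\uparrow1$ in (7) gives
$$\limsup_{t\to\infty}t^{-\alpha}\log\mathbb P(|X|>t)\le-I .$$
The matching lower bound follows from Theorem A, because $X\supset R_{bt}\cap\tilde R_{bt}$. ∎

*Proof of Theorem 2.* Take $u=1-\varepsilon$, choose $\theta<1$ with $\theta^2u^{-2/d}>1$, and put $L=2L_0$. Suppose that $|X|>t\ge1$ and no ball of radius $Lt^{1/d}$ contains more than $ut$ points of $X$. Then $F_{\lceil t\rceil}$ occurs. By (7) and Theorem 1, the conditional probability of this given $|X|>t$ is at most
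$$\exp\big(-(\theta^2u^{-2/d}-1)It^\alpha+o(t^\alpha)\big).$$
This proves the theorem for any $0<\kappa<(\theta^2u^{-2/d}-1)I$. ∎

## 5. A by-product: several walks

This section is not needed above and does not use Theorem A. For $d=3,4$, the following bound was obtained in [4, Theorem 1.8] with $n/\log n$ in place of $n$ in the exponent. The lower bounds there show that the order $n^\alpha$ is sharp.

**Proposition 6.** *Let $d\ge3$, and let $R^1,\dots,R^p$ be the ranges of independent simple random walks from the origin, where $p(d-2)>d$. Then, with constants depending on $d$ and $p$,*
$$\mathbb P\big(|R^1\cap\dots\cap R^p|\ge n\big)\le Ce^{-cn^\alpha}\qquad(n\ge1).$$

*Proof.* Fact (F1) holds for all $d\ge3$. Splitting the sum at distance $n^{1/d}$ shows that every set of size $n$ is $a$-spread with $a=Cn^{-\alpha}$.

For large $n$, repeat the proof of Lemma 3 with the power $p$ in (1). Replace (2) by Hölder's inequality,
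$$\mathbb P(A\subset R)^p\le W_h(A)^{p-1}\,W_{G^p/h^{p-1}}(A).$$
With the same $v=a^{-1/(d-2)}$, replace (3) by
$$\sum_z\frac{G(z)^p}{h(z)^{p-1}}\le Cv^2+Ca^{1-p}v^{d-p(d-2)}\le Ca^{-\frac2{d-2}}.$$
The probability is then at most
$$2\Big(\frac kn\,(5ka)^{p-1}\,Ca^{-\frac2{d-2}}\Big)^k\le2\big(C(k/n^\alpha)^p\big)^k.$$
Take $k=\lfloor cn^\alpha\rfloor$ with $c$ small. Bounded values of $n$ are absorbed in the constant. ∎
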